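# Gluing Profiles, Retractions and Global Models for M-Polyfolds

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Sc-Smooth Retractions, Local and Global
2. Gluing with an Arbitrary Profile
3. Partitions of Unity and Global Charts
4. Appendix

## 1. Sc-Smooth Retractions, Local and Global

In [HWZ1], Hofer, Wysocki and Zehnder proved that the gluing of maps on two half-cylinders gives rise to an sc-smooth retraction. Its image is the local model behind the polyfolds of Gromov–Witten theory. Their theorem is proved for one rule converting a gluing parameter into a neck length, the exponential gluing profile, and the later treatments [HWZ2, FH2] keep this choice. The same paper asks whether a connected M-polyfold without boundary, modeled on Hilbert scales, can be covered by one chart.

We determine the exact range of the gluing theorem and answer the question.

- For every profile, every sequence of weights and every $k$, we give a necessary and sufficient condition for the gluing retraction to be $\mathrm{sc}^k$. If it is not sc-smooth, then no other retraction onto the same set is.
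- For weights below $2\pi$, the Fredholm theory of long cylinders in [HWZ1] holds for exactly the profiles that make the retraction sc-smooth.
- The logarithmic profile of Deligne–Mumford theory gives an sc-smooth retraction if and only if consecutive weights differ by at least $4\pi$. However, no choice of function spaces makes the gluing of general pseudoholomorphic curves $C^1$ for this profile.
- Every M-polyfold has sc-smooth partitions of unity.
- Every connected M-polyfold without boundary is covered by one chart, with no Hilbert space hypothesis. We also give the criterion in the presence of boundary.

This chapter states the results. The second chapter proves those about gluing, and the third proves the global ones. Two calculus lemmas are placed in the appendix.

### 1.1 Sc-Smooth Maps and Local Models

We use the terminology of [HWZ1, §§1.1–1.2]. An sc-Banach space is a sequence $E=E_0\supset E_1\supset\cdots$ of Banach spaces with compact inclusions such that $E_\infty=\bigcap E_m$ is dense in every level $E_m$. Points of $E_\infty$ are called smooth, and $E^1$ is the scale $(E_{m+1})_{m\ge0}$. A partial quadrant is a subset which an sc-isomorphism carries to some $[0,\infty)^k\oplus W\subset\mathbb R^k\oplus W$.

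Let $U$ be relatively open in a partial quadrant of $E$. A map $f:U\to F$ is $\mathrm{sc}^0$ if it preserves the levels and is continuous on each. It is $\mathrm{sc}^1$ if, in addition, $f:U_1\to F_0$ is differentiable, its derivatives extend to bounded operators $Df(x):E_0\to F_0$, and
$$Tf:U^1\oplus E\to F^1\oplus F,\qquad (x,h)\mapsto(f(x),Df(x)h)$$
is $\mathrm{sc}^0$. It is $\mathrm{sc}^{k+1}$ if $Tf$ is $\mathrm{sc}^k$. We use three facts from [HWZ1, 1.9–1.11].

- Compositions of $\mathrm{sc}^k$-maps are $\mathrm{sc}^k$, and the chain rule holds.
- An $\mathrm{sc}^k$-map is $C^j$ from level $m+j$ to level $m$ for $j\le k$.
- A map which is $C^\infty$ from level $m$ to level $m$ for every $m$ is sc-smooth.

A *local model* $(O,C,E)$ is the image $O$ of an sc-smooth map $r=r\circ r:U\to U$, where $U$ is relatively open in a partial quadrant $C\subset E$. An M-polyfold is a metrizable space with an sc-smooth atlas of such models. This is the definition of [HWZ3, FH1]. Two further conditions on the models are imposed in [HWZ1], and both are automatic when $C=E$. The boundary $\partial X$ consists of the points which lie in no chart with $C=E$.

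### 1.2 The Range of Gluing Profiles

Fix weights $0<\delta_0<\delta_1<\cdots$ and put $S^1=\mathbb R/\mathbb Z$. Let $E$ be the space of pairs $u=(c+\xi^+,c+\xi^-)$ with $c\in\mathbb R^N$ and $\xi^\pm:\mathbb R^\pm\times S^1\to\mathbb R^N$. Its level $m$ is defined by the norm
$$|u|_m^2=|c|^2+\sum_\pm\sum_{|\nu|\le 3+m}\int_{\mathbb R^\pm\times S^1}|D^\nu\xi^\pm|^2e^{2\delta_m|s|}\,ds\,dt .$$

A *gluing profile* is a smooth diffeomorphism $\varphi:(0,1]\to[0,\infty)$. Let $B\subset\mathbb C$ be the open disk of radius $\varphi^{-1}(4)$ about $0$. For $a\in B\setminus\{0\}$ write
$$a=|a|e^{-2\pi i\vartheta},\qquad R=\varphi(|a|),\qquad \sigma=s-R/2 .$$
Fix a smooth nonincreasing function $\beta$ with $\beta=1$ on $(-\infty,-1]$ and $\beta(s)+\beta(-s)=1$. Put $[u^\pm]_R=\int_{S^1}u^\pm(\pm R/2,t)\,dt$ and $\mathrm{av}=\frac12([u^+]_R+[u^-]_R)$. The glued map on $Z_a=[0,R]\times S^1$ and the anti-glued map on $\mathbb R\times S^1$ are
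$$\oplus_au=\beta(\sigma)\,u^+(s,t)+(1-\beta(\sigma))\,u^-(s-R,t-\vartheta),$$
$$\ominus_au=-(1-\beta(\sigma))\big(u^+(s,t)-\mathrm{av}\big)+\beta(\sigma)\big(u^-(s-R,t-\vartheta)-\mathrm{av}\big).$$
By [HWZ1, Theorem 1.27], $E$ is the direct sum of their kernels. Let $\pi_a$ be the projection onto $\ker\ominus_a$ along $\ker\oplus_a$, let $\pi_0=\mathrm{id}$, and set
$$r:B\oplus E\to B\oplus E,\qquad r(a,u)=(a,\pi_au),\qquad \mathcal O=r(B\oplus E).$$
Theorem 1.28 of [HWZ1] says that $r$ is sc-smooth for $\varphi(\tau)=e^{1/\tau}-e$. Our first result treats all profiles.

**Theorem 1.1.** *Let $\varphi$ be any gluing profile and let $0\le k\le\infty$.*

1. *The retraction $r$ is $\mathrm{sc}^k$ if and only if, for all integers $1\le j\le k$ and $m\ge0$,*
$$\varphi^{(j)}(\tau)=O\Big(e^{\frac12(\delta_{m+j}-\delta_m)\varphi(\tau)}\Big)\quad\text{as }\tau\to0. \tag{$G_k$}$$
2. *If $(G_\infty)$ fails, then no open neighborhood of $(0,0)$ in $\mathcal O$ is the image of an sc-smooth retraction on an open subset of $\mathbb C\oplus E$.*

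The proof is given in Section 2.2.

**Definition 1.2.** A profile is *admissible* if $\varphi^{(j)}=O(e^{\varepsilon\varphi})$ as $\tau\to0$ for all $j\ge1$ and $\varepsilon>0$.

The exponential profile is admissible. So are $\tau^{-p}-1$ for $p>0$ and $(\ln(e/\tau))^p-1$ for $p>1$.

**Corollary 1.3.**

1. *If $\varphi$ is admissible, then $r$ is sc-smooth for every choice of weights. If the weights are bounded and $r$ is sc-smooth, then $\varphi$ is admissible.*
2. *For $\varphi(\tau)=-\frac1{2\pi}\ln\tau$, the map $r$ is sc-smooth if $\delta_{m+1}-\delta_m\ge4\pi$ for all $m$. Otherwise it is not $\mathrm{sc}^1$.*

*Proof.* The differences $\delta_{m+j}-\delta_m$ are positive, and for bounded weights they tend to $0$ as $m\to\infty$. This gives (1). For the logarithmic profile, $\varphi^{(j)}$ is a nonzero constant multiple of $e^{2\pi j\varphi}$, which gives (2). ∎

Other profiles have been used for finite-dimensional moduli spaces. Fukaya, Oh, Ohta and Ono [FOOO] obtain smoothness in the coordinate $1/R$, and Castellano [C] obtains $C^1$-gluing for a multiple of the logarithmic profile. A Deligne–Mumford theory for profiles with suitable derivative bounds is mentioned in [HWZ2]. To our knowledge, no characterization of the profiles that give an sc-smooth retraction was known.

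### 1.3 Consequences for the Cauchy–Riemann Operator

We recall the example of [HWZ1, §1.5]. The set $\overline X$ consists of the $H^3$-diffeomorphisms $Z_a\to Z_b$ which preserve marked boundary points. It is completed at $a=b=0$ by pairs of diffeomorphisms of the half-cylinders that are asymptotic to translations. Let $j^\pm(v)$, $v\in V$, be a smooth finite-dimensional family of complex structures on the half-cylinders, standard outside a compact set. It determines a bundle $\mathcal E\to V\times\overline X$ of complex antilinear forms and a Cauchy–Riemann section $\overline\partial$.

**Theorem 1.4.** *Assume $0<\delta_m<2\pi$, and carry out the constructions of [HWZ1, Chapter 3] with the profile $\varphi$.*

*If $\varphi$ is admissible, then $\overline X$ is an M-polyfold, $\mathcal E$ is a strong bundle, and $\overline\partial$ is an sc-smooth Fredholm section. Near a zero with $a=0$, its zeros form an sc-smooth family parametrized by $(v,a)$.*

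*If $\varphi$ is not admissible, then the sets used as local models at $a=0$ are not sc-smooth retracts.*

For the exponential profile, the first assertion is [HWZ1, Theorems 1.43–1.45]. The proof in Section 2.3 uses the parts of that work which do not depend on the profile. We do not treat changes of holomorphic coordinates on the domain [HWZ1, Theorem 1.31], which also involve the smoothness of $\varphi^{-1}(\varphi(\tau)+c)$.

Admissibility implies
$$\varphi(\tau)/\ln(1/\tau)\to\infty\quad\text{as }\tau\to0; \tag{1.1}$$
see Section 4.2. It is remarked in [H] and [S, §4.2.2] that the usual polyfold constructions fail for the logarithmic profile. One might hope that different function spaces would repair this. The next result shows that (1.1) is forced by the solutions themselves.

Let $J$ be the almost complex structure on $\mathbb C^3$ for which
$$dz_1,\qquad dz_2,\qquad dz_3-\bar z_1\,d\bar z_2$$
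are complex linear. For $|q|<1$ let
$$A_q=\{(x,y)\in\mathbb C^2:\ |x|,|y|\le1,\ xy=q\}.$$
Its two boundary circles are parametrized by $|x|=1$ and $|y|=1$. For $q=e^{-2\pi(R+i\vartheta)}$ it is the cylinder $Z_a$, by means of $x=e^{-2\pi(s+it)}$.

**Theorem 1.5.** *Let $u_\tau:A_{q(\tau)}\to\mathbb C^3$, $0\le\tau<\tau_0$, be $J$-holomorphic maps, continuous up to the boundary, with $q(0)=0$ and $u_0=(x,y,0)$. If their boundary values form a $C^n$-path in $L^2$, where $n\ge1$, then $q(\tau)=o(\tau^n)$.*

The nodal map $u_0$ can be glued for every $q\neq0$, since $(x,y,-\bar q\ln|x|^2)$ is $J$-holomorphic on $A_q$. Suppose that some gluing theory with profile $\varphi$ produces solutions through $u_0$ whose boundary values depend smoothly on $a$. Applying the theorem to $q(\tau)=e^{-2\pi\varphi(\tau)}$ gives (1.1). For the logarithmic profile we have $q(\tau)=\tau$, so even $C^1$-dependence is impossible.

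### 1.4 M-Polyfolds with One Chart

Sc-smooth partitions of unity are known to exist when level zero of each model space has smooth bump functions [HWZ3]. Their existence in general is recorded as unknown in [ACSP].

**Theorem 1.6.** *Every open cover $(V_\lambda)$ of an M-polyfold has a locally finite sc-smooth partition of unity $(\beta_\lambda)$ with $\operatorname{supp}\beta_\lambda\subset V_\lambda$.*

This includes the scale $C^m(S^1)$, whose level zero has no Fréchet differentiable bump function.

**Theorem 1.7.** *An M-polyfold $X$ is sc-diffeomorphic to a single local model $(O,C,H)$ if and only if $X$ is second countable and $\partial X$ is covered by finitely many charts.*

*If $X$ is second countable and $\partial X=\emptyset$, one can take $C=H$. If moreover $X$ has an atlas of models $(O',E,E)$ in sc-Hilbert spaces, one can take $H$ to be a separable sc-Hilbert space.*

The last statement answers the Question at the end of [HWZ1, §1.2] affirmatively. Connected M-polyfolds are automatically second countable; see Section 3.1. Example 3.3 shows that the boundary condition cannot be replaced by a bound on the order of the corners. When $\partial X\ne\emptyset$, the model is one in the sense of Section 1.1, and we do not claim the two further conditions of [HWZ1, Definition 1.13].

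## 2. Gluing with an Arbitrary Profile

We abbreviate $z=(R,\vartheta)$ and
$$w_{m,j}=e^{\frac12(\delta_{m+j}-\delta_m)R},\qquad\text{so that}\qquad w_{m,i}\,w_{m+i,j}=w_{m,i+j}. \tag{2.1}$$
Constants $C$ may depend on the levels and on the orders of derivatives, but not on $a$ or $u$.

### 2.1 Neck Families

Put $\gamma=\beta^2+(1-\beta)^2$ and $A=\frac12([\xi^+]_R+[\xi^-]_R)$. Solving the two linear equations that define $\pi_a$, as in [HWZ1, §2.4], one finds that $\pi_au-u$ is given on $\mathbb R^+\times S^1$ by
$$A-\frac\beta\gamma(\sigma)\,A-\frac{(1-\beta)^2}\gamma(\sigma)\,\xi^+(s,t)+\frac{\beta(1-\beta)}\gamma(\sigma)\,\xi^-(s-R,t-\vartheta). \tag{2.2}$$
On $\mathbb R^-\times S^1$ it is given by the mirror formula, obtained by reflecting $(s,t)\mapsto(-s,-t)$ and exchanging the half-cylinders.

Besides $E$ we need the space $\widehat E$, in which the two asymptotic constants may differ. We also need the space $F$, in which they vanish and level $m$ has Sobolev order $2+m$.

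**Definition 2.1.** A *neck family* is a family $P(z)$, $R>4$, of linear maps $E\to E$, $\widehat E\to\widehat E$, $\widehat E\to F$ or $F\to F$ of the following form. The asymptotic constants of $P(z)u$ are fixed linear combinations of $[\xi^\pm]_R$. Its decaying part on $\mathbb R^+\times S^1$ is a finite sum of terms

- (a) $f(\sigma)[\xi^\pm]_R$, with $f=0$ on $[1,\infty)$;
- (b) $f(\sigma)\,\xi^+(s,t)$, with $f=0$ on $(-\infty,-1]$;
- (c) $f(\sigma)\,\xi^-(s-R,t-\vartheta)$, with $f=0$ outside $[-1,1]$.

Here each $f$ is smooth and locally constant outside $[-1,1]$. The decaying part on $\mathbb R^-\times S^1$ is a finite sum of mirror terms. We write $P_a=P(z(a))$ for $a\neq0$, and $P_0=0$.

By (2.2), $\pi_a-\mathrm{id}$ is a neck family. Let $\mathcal D$ be the space of those $u$ for which $\xi^\pm$ are smooth and vanish for large $|s|$. It is dense in every level. For $u\in\mathcal D$, the map $z\mapsto P(z)u$ is smooth into every level and vanishes for large $R$.

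**Lemma 2.2.** *For $u$ on level $m+j$, the map $z\mapsto P(z)u$ is $C^j$ into level $m$, and*
$$|\partial_z^\mu P(z)u|_m\le C\,w_{m,j}^{-1}\,|u|_{m+j}\qquad\text{for }|\mu|\le j .$$

*Proof.* By density it suffices to prove the estimate for $u\in\mathcal D$. The Sobolev inequality on an interval of length one, applied to the $t$-mean of $\partial_s^p\xi^\pm$, gives
$$|\partial_R^p[\xi^\pm]_R|\le Ce^{-\delta_{m+j}R/2}|u|_{m+j}\qquad(p\le j).$$
This bounds the asymptotic constants. It also bounds the terms (a), because there every $f^{(p)}(\sigma)$ has level $m$ norm at most $Ce^{\delta_mR/2}$.

The derivatives of a term (b) are multiples of $f^{(p)}(\sigma)\xi^+$. They are supported in $s\ge R/2-1$, where $e^{\delta_ms}\le Cw_{m,j}^{-1}e^{\delta_{m+j}s}$.

The derivatives of a term (c) are combinations of $f^{(p)}(\sigma)(D^\nu\xi^-)(s-R,t-\vartheta)$ with $|\nu|\le j$. They are supported in $|s-R/2|\le1$, where $e^{\delta_ms}\le Cw_{m,j}^{-1}e^{\delta_{m+j}|s-R|}$. ∎

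**Proposition 2.3.** *If $(G_k)$ holds, then $(a,u)\mapsto P_au$ is $\mathrm{sc}^k$ for every neck family.*

*Proof.* Let $u\in\mathcal D$. The map $a\mapsto P_au$ vanishes near $0$, so it is smooth on all of $B$ into every level. For $a\ne0$ and $|\alpha|=j\le k$, the chain rule writes $\partial_a^\alpha P_au$ as a sum of terms
$$\big(\partial_z^\mu P(z)u\big)\cdot\partial^{\alpha_1}z_{i_1}\cdots\partial^{\alpha_l}z_{i_l},\qquad l=|\mu|\le j,\quad |\alpha_i|\ge1,\quad\sum|\alpha_i|=j .$$
Apply Lemma 4.2 to the scalar factors, at the levels $m$, $m+|\alpha_1|$, $m+|\alpha_1|+|\alpha_2|$, and so on. By (2.1) their product is at most $Cw_{m,j}$. Lemma 2.2 now gives
$$|\partial_a^\alpha P_au|_m\le C|u|_{m+j}\qquad\text{for all }a\in B .$$

Approximate an arbitrary $u$ of level $m+j$ by elements of $\mathcal D$. The corresponding maps from $B$ to level $m$ converge uniformly, together with their derivatives up to order $j$. Hence $a\mapsto P_au$ is $C^j$ into level $m$, and Lemma 4.1 applies. ∎

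### 2.2 Necessity, Proof of Theorem 1.1

In this section $P_a=\pi_a-\mathrm{id}$, so that $\mathcal O=\{(a,u):P_au=0\}$.

**Proposition 2.4.** *Let $Q_\tau:E\to E$ be sc-operators, defined for real $\tau$ near $0$, such that $(\tau,u)\mapsto Q_\tau u$ is $\mathrm{sc}^k$. Assume that, for $\tau>0$ and smooth $u$,*
$$P_\tau Q_\tau u=0,\qquad\text{and}\qquad Q_\tau u=u\ \text{ whenever }P_\tau u=0 .$$
*Then $(G_k)$ holds.*

*Proof.* The condition $(G_0)$ is empty. Assume $(G_{j-1})$ for some $1\le j\le k$. We denote $\tau$-derivatives by upper indices.

By the proof of Proposition 2.3, the operators $P_\tau^{(i)}:E_{m+i}\to E_m$ are uniformly bounded for $i<j$. Moreover,
$$P_\tau^{(j)}=\varphi^{(j)}(\tau)\,\partial_RP+S_\tau ,$$
where $S_\tau$ contains only derivatives of $\varphi$ of order less than $j$. The same use of (2.1) bounds $S_\tau:E_{m+j}\to E_m$ uniformly. By Lemma 4.1, the operators $Q_\tau^{(j-i)}:E_{m+j}\to E_{m+i}$ are uniformly bounded near $\tau=0$.

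Fix a small $\tau_0>0$, put $R_0=\varphi(\tau_0)$, and let $u\in\ker P_{\tau_0}$ be smooth. Differentiating $P_\tau Q_\tau u=0$ a total of $j$ times at $\tau_0$ gives
$$P^{(j)}_{\tau_0}u=-\sum_{i<j}\binom ji P^{(i)}_{\tau_0}Q^{(j-i)}_{\tau_0}u .$$
Consequently,
$$|\varphi^{(j)}(\tau_0)|\cdot|\partial_RP(R_0,0)u|_m\le C|u|_{m+j}. \tag{2.3}$$

We now choose $u$. Take $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=0$ and $\chi'(0)=1$, and let $e(t)=(\cos2\pi t,0,\dots,0)$. Set $c=0$ and
$$\xi^+(s,t)=(\beta\chi)(s-R_0/2)\,e(t),\qquad \xi^-(s,t)=\big((1-\beta)\chi\big)(s+R_0/2)\,e(t).$$
All averages over circles vanish and $\ominus_{\tau_0}u=0$. Hence $u\in\ker P_{\tau_0}$.

By (2.2), the positive component of $\partial_RP(R_0,0)u$ is $\psi(s-R_0/2)e(t)$, where $\psi$ is supported in $[-1,1]$ and does not depend on $R_0$. At $0$ only the term containing $\chi'$ survives, and $\psi(0)=-\frac14$. Therefore
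$$|\partial_RP(R_0,0)u|_m\ge C^{-1}e^{\delta_mR_0/2},\qquad |u|_{m+j}\le Ce^{\delta_{m+j}R_0/2}.$$
Inserting these bounds into (2.3) proves $(G_j)$. ∎

*Proof of Theorem 1.1.* Part (1) follows from Proposition 2.3 and from Proposition 2.4 with $Q_\tau=\pi_\tau$.

For (2), suppose that $\varrho$ is an sc-smooth retraction onto an open neighborhood of $(0,0)$ in $\mathcal O$. Let $Q_\tau u$ be the $E$-component of $D\varrho(\tau,0)(0,u)$. This family is sc-smooth because $T\varrho$ is.

Let $u$ be smooth and write $\varrho(\tau,\lambda u)=(a_\lambda,u_\lambda)$ for small real $\lambda$. Then $P_{a_\lambda}(u_\lambda/\lambda)=0$. As $\lambda\to0$ we have $a_\lambda\to\tau$ and $u_\lambda/\lambda\to Q_\tau u$, so $P_\tau Q_\tau u=0$. If $P_\tau u=0$, then $\varrho$ fixes $(\tau,\lambda u)$ for small $\lambda$, so $Q_\tau u=u$. Proposition 2.4 gives $(G_\infty)$. ∎

### 2.3 Long Cylinders, Proof of Theorem 1.4

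Let $N=2$, and let $\widehat E_0\subset\widehat E$ be defined by $h^\pm(0,0)=0$ and $h^\pm(0,t)\in\{0\}\times\mathbb R$. The models of $\overline X$ at $a=0$ are neighborhoods of the origin in
$$\{(a,h)\in B\oplus\widehat E_0:\ \rho_ah=h\},\qquad \rho_ah=h_\infty+\pi_a(h-h_\infty),$$
where $h_\infty$ is the pair of asymptotic constants. The fibers of the bundle are the images of the projections $\widehat\pi_a:F\to F$, where $\widehat\pi_a-\mathrm{id}$ is given by (2.2) with $A$ omitted. Both $\rho_a-\mathrm{id}$ and $\widehat\pi_a-\mathrm{id}$ are neck families.

The test vectors of Proposition 2.4 lie in $\widehat E_0$, and $\rho_a=\pi_a$ on them. Hence Section 2.2 applies unchanged to $\rho_a-\mathrm{id}$ on $\widehat E_0$. Since the weights are bounded, the models can be sc-smooth retracts only if $\varphi$ is admissible.

Now let $\varphi$ be admissible. Match the gluing parameters which give the same $(R,\vartheta)$ for $\varphi$ and for the exponential profile. This is a homeomorphism near $0\in\mathbb C$ and a diffeomorphism away from $0$. It identifies the sets, topologies, filtrations, charts and sections built from the two profiles.

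Thus every statement of [HWZ1, Chapter 3] which concerns only $a\neq0$, or involves no derivative in $a$, holds for $\varphi$. This covers the compatibility of the charts and the Fredholm property where $a\ne0$, as well as the regularizing property everywhere. The following points remain to be checked near $a=0$.

*Retractions and transition maps.* The families $\rho_a$ and $\widehat\pi_a$ are sc-smooth by Proposition 2.3. So is $\widehat\pi_a$ on $F^1$, by Lemma 4.1. The transition between the charts centered at smooth pairs $u_1,u_2$ is computed in the proofs of [HWZ1, Proposition 3.23 and Theorem 3.25]. It is
$$(a,h)\mapsto\big(a,\rho_a(h+u_1-u_2)\big)$$
on the base and the identity in the fiber. Hence $\overline X$ is an M-polyfold and $\mathcal E$ is a strong bundle.

*The section.* Take the chart centered at a smooth pair $\mathrm{id}+\mathrm{const}+\xi_0$. By [HWZ1, Lemmas 3.29 and 3.30], $\overline\partial$ is the restriction to the local model of a map with the same zeros, its filled version
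$$g(v,a,h)=g_0(v,a)+L(v,a)h,\qquad L(v,a)=D_v+\Delta_a .$$
Here $D_v$ is the linear Cauchy–Riemann operator on the two half-cylinders. The operator $\Delta_a$ collects the terms containing $\beta'$, and its formula in Lemma 3.30 there exhibits it as a neck family $\widehat E\to F$. So $L$ is an sc-smooth family.

By definition, $g_0(v,a)$ is the element of the image of $\widehat\pi_a$ whose gluing is the Cauchy–Riemann derivative of $\mathrm{id}+\mathrm{const}+\oplus_a\xi_0$. The gluing of $L(v,a)\xi_0$ is the Cauchy–Riemann derivative of $\oplus_a\xi_0$. Therefore
$$g_0(v,a)=\widehat\pi_a\big(D_v\,\mathrm{id}+L(v,a)\xi_0\big).$$
The function $D_v\,\mathrm{id}$ is smooth in $(v,s,t)$ and has compact support in $(s,t)$. Thus $g_0$ is smooth into every level, hence is an $\mathrm{sc}^+$-section, and $g$ is sc-smooth.

*The Fredholm property.* The first two conditions on a filled version [HWZ1, Definition 1.33] involve no derivatives. The third is vacuous at $(v_0,0,0)$, since $\widehat\pi_0$ and the derivative of the base retraction there are identities.

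By [HWZ1, Proposition 3.32], the maps $L(v,a):\widehat E_0\to F$ are sc-isomorphisms for $(v,a)$ near $(v_0,0)$, with inverses uniformly bounded on each level. This statement does not depend on the profile. By [HWZ1, Proposition 4.8], an sc-smooth family with these properties has an sc-smooth family of inverses. So $L^{-1}$ is a change of strong bundle coordinates. It transforms $g-g_0$ into the basic germ $(v,a,h)\mapsto h$, which proves the Fredholm property.

Finally, in a chart centered at a zero, the nearby zeros are $h=-L(v,a)^{-1}g_0(v,a)$. They depend sc-smoothly on $(v,a)$. ∎

### 2.4 Holomorphic Annuli, Proof of Theorem 1.5

A map $u=(f,g,h)$ is $J$-holomorphic exactly when $f$ and $g$ are holomorphic and $\overline\partial h=\bar f\,\overline{\partial g}$. Denote by $f_k^+$ the Fourier coefficient of $x^k$ on $|x|=1$, and by $f_k^-$ that of $y^k$ on $|y|=1$. We use the same notation for $g$ and $h$. For $k\ge1$, the Laurent expansion gives
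$$f^+_{-k}=q^kf_k^-,\qquad g^+_{-k}=q^kg^-_k ,$$
and these identities also hold for $q=0$.

For $u_0$ we have $f_1^+=g_1^-=1$ and $f_1^-=g_1^+=0$. Hence $q=g^+_{-1}/g_1^-$ is a $C^n$-function of $\tau$ near $0$. If the assertion fails, then
$$q(\tau)=c\,\tau^l(1+o(1))\qquad\text{with }c\ne0,\quad 1\le l\le n .$$

For small $\tau>0$, let $\kappa$ be the constant Laurent coefficient of $xf(x)g'(x)$ on $A_q$. The Fourier coefficients are uniformly bounded, so
$$\kappa=\sum_{k\ge1}k\,q^k\big(f_k^-g_k^+-f_k^+g_k^-\big)=-q\,(1+o(1)).$$
Let $M(\rho)$ be the mean of $h$ over $|x|=\rho$. In polar coordinates $2\bar x\,\partial_{\bar x}=\rho\partial_\rho+i\partial_\theta$, so averaging the equation for $h$ gives $\rho M'(\rho)=2\bar\kappa$. Integration from $|q|$ to $1$ yields
$$h_0^+-h_0^-=2\bar\kappa\ln(1/|q|).$$
It follows that
$$\tau^{-l}\,|h_0^+-h_0^-|=\big(2l|c|+o(1)\big)\ln(1/\tau).$$
But $h_0^+-h_0^-$ is a $C^l$-function of $\tau$. By Taylor's formula the left side is either bounded or grows at least like $1/\tau$. This is a contradiction. ∎

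## 3. Partitions of Unity and Global Charts

In this chapter $E$ is an arbitrary sc-Banach space.

### 3.1 Smooth Norms, Proof of Theorem 1.6

An sc-smooth function has to be differentiable only at points of level one, and the unit ball of level one is relatively compact in level zero. We combine this observation with a standard device of renorming theory, a norm which depends locally on finitely many functionals; see [Ha] and, for dense subspaces, [DHR].

**Lemma 3.1.** *There is a norm $\|\cdot\|$ on $E_0$, with $|x|_0\le\|x\|\le2|x|_0$, which is $C^\infty$ on an open subset $\Omega$ of $E_0$ containing $E_1\setminus\{0\}$.*

*Proof.* For $n\ge2$ choose a finite $\frac12 4^{-n}$-net, with respect to $|\cdot|_0$, in the unit ball of $E_1$. Norming functionals of its points form a finite set $\Lambda_n$ in the unit ball of $E_0^*$, and
$$\max_{\lambda\in\Lambda_n}\lambda(x)\ge|x|_0-4^{-n}|x|_1\qquad(x\in E_1). \tag{3.1}$$
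Choose smooth, even, convex functions $\psi_n\ge0$ such that $\psi_n(t)=0$ for $|t|\le1-2^{1-n}$ and $\psi_n(t)>1$ for $|t|\ge1-2^{-n}$. Define
$$\Phi(x)=\sum_{n\ge2}\sum_{\lambda\in\Lambda_n}\psi_n(\lambda(x))\in[0,\infty].$$
The function $\Phi$ is even, convex and lower semicontinuous on $E_0$, and it vanishes for $|x|_0\le\frac12$. On the open unit ball the sum is locally finite, so $\Phi$ is $C^\infty$ there.

Let $\|\cdot\|$ be the Minkowski functional of the closed convex set $K=\{\Phi\le1\}$. It is a seminorm with $\|x\|\le2|x|_0$. If $x\in E_1$ and $|x|_0\ge1$, then for large $n$ the estimate (3.1) provides $\lambda\in\Lambda_n$ with $\lambda(x)\ge1-2^{-n}$. Thus $x\notin K$. By homogeneity, the open set
$$\Omega=\{x\in E_0:\ |x|_0<\|x\|\}$$
contains $E_1\setminus\{0\}$. By density, $|x|_0\le\|x\|$ everywhere.

For $x\in\Omega$, the point $y=x/\|x\|$ lies on $\partial K$ and in the open unit ball. Hence $\Phi(y)=1$, and convexity gives $d\Phi(y)y\ge\Phi(y)-\Phi(0)=1$. The implicit function theorem, applied to $\Phi(x/t)=1$, shows that the continuous solution $t=\|x\|$ is $C^\infty$ on $\Omega$. ∎

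**Lemma 3.2.** *For $x_0\in E_0$ and $\varepsilon>0$ there is an sc-smooth function $f:E\to[0,1]$ which equals $1$ near $x_0$ and is supported in $\{|x-x_0|_0<\varepsilon\}$.*

*Proof.* Choose a smooth point $e$ with $\|x_0-e\|<\varepsilon/4$. Choose a smooth $\theta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,\varepsilon/4]$ and to $0$ on $[\varepsilon/2,\infty)$. The function $f(x)=\theta(\|x-e\|)$ equals $1$ near $x_0$ and has the required support.

It is continuous on $E_0$, hence $\mathrm{sc}^0$. It is $C^\infty$ on the open set
$$\Omega'=(e+\Omega)\cup\{\|x-e\|<\varepsilon/4\},$$
so $f|_{\Omega'}$ is sc-smooth. Since $\Omega'\supset E_1$, the function $f$ has the required derivative at every point of $E_1$. Its tangent map equals $T(f|_{\Omega'})$, with the same domain $E^1\oplus E$. Thus $Tf$ is sc-smooth, and so is $f$. ∎

*Proof of Theorem 1.6.* Every sc-Banach space is separable, because $E_1\to E_0$ is compact and has dense image. So an M-polyfold $X$ is metrizable and locally separable. Such a space is a disjoint union of second countable open subsets. In particular, it is second countable if it is connected, and we may assume second countability for the proof.

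Given $x\in X$, choose a neighborhood whose closure lies in a chart domain and in some $V_\lambda$. Restrict a function from Lemma 3.2, with small $\varepsilon$, to the local model and extend it by zero. This gives an sc-smooth function $X\to[0,1]$ which equals $1$ near $x$ and is supported in $V_\lambda$.

Choose countably many such functions $f_n$ so that the interiors of the sets $\{f_n=1\}$ cover $X$. The functions $f_n\prod_{i<n}(1-f_i)$ form a locally finite partition of unity. Summing those assigned to the same $V_\lambda$ gives $\beta_\lambda$. ∎

### 3.2 Merging the Charts, Proof of Theorem 1.7

The two conditions are clearly necessary. For the converse we use an embedding of Whitney's type and then compose cut-off local retractions. The second step is an sc-smooth counterpart of Hanner's theorem [Han] that being an absolute neighborhood retract is a local property.

Choose an at most countable atlas $\phi_i:V_i\to O_i\subset C_i\subset E^{(i)}$ with $C_i=E^{(i)}$ for all but finitely many $i$. Let $r_i:U_i\to U_i$ be retractions onto $O_i$, and let $(\beta_i)$ be a partition of unity as in Theorem 1.6.

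*The ambient space.* Replace the level $m$ norm of $\mathbb R\oplus E^{(i)}$ by $(\sum_{l\le m}|\cdot|_l^2)^{1/2}$. The norms then increase with $m$, and Hilbert norms remain Hilbert norms. Let $H_m$ be the space of sequences $y=(y_i)$, with $y_i=(t_i,e_i)\in\mathbb R\oplus E^{(i)}_m$, such that
$$|y|_m^2=\sum_i4^{im}|y_i|_m^2<\infty .$$
Finitely supported sequences with smooth entries are dense in every $H_m$. Truncation after $n$ entries is a compact operator $H_{m+1}\to H_m$, and it differs from the inclusion by at most $2^{-n}$ in norm. So $H$ is an sc-Banach space, and it is sc-Hilbert if all $E^{(i)}$ are.

The set $C=\{y:\ e_i\in C_i\text{ for all }i\}$ is a partial quadrant, since only finitely many entries are constrained. It equals $H$ if every $C_i$ equals $E^{(i)}$.

*The embedding.* Define
$$\iota:X\to C,\qquad \iota(x)=\big(\beta_i(x),\ \beta_i(x)\phi_i(x)\big)_i ,$$
where the $i$-th entry is zero outside $V_i$. Locally only finitely many entries are nonzero, so $\iota$ is sc-smooth. Put $O=\iota(X)$.

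The sets $W_i=\{y\in C:\ t_i>0,\ e_i/t_i\in U_i\}$ are relatively open in $C$ and cover $O$. The maps
$$p_i:W_i\to X,\qquad p_i(y)=\phi_i^{-1}\big(r_i(e_i/t_i)\big)$$
are sc-smooth, and $p_i(\iota(x))=x$ whenever $\iota(x)\in W_i$. Hence $\iota$ is a homeomorphism onto $O$, with inverse $p_i$ on $O\cap W_i$.

*The retraction.* By Lemma 3.2 and second countability, there are sc-smooth functions $\chi_n:H\to[0,1]$ and indices $i_n$ with two properties. First, $C\cap\operatorname{supp}\chi_n\subset W_{i_n}$. Second, every point of $O$ has a neighborhood on which some $\chi_n$ equals $1$. Define
$$g_n(y)=(1-\chi_n(y))\,y+\chi_n(y)\,\iota(p_{i_n}(y))$$
on $W_{i_n}$, and $g_n(y)=y$ elsewhere on $C$. Since $C$ is convex, $g_n$ is an sc-smooth map $C\to C$. It fixes $O$ pointwise and maps $C\cap\{\chi_n=1\}$ into $O$.

Let $G_0=\mathrm{id}$ and $G_n=g_n\circ G_{n-1}$. Let $Y_n$ be the relative interior of $G_n^{-1}(O)$ in $C$. On $Y_n$ we have $G_l=G_n$ for all $l\ge n$. Therefore
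$$\varrho:U=\bigcup_nY_n\to O,\qquad \varrho|_{Y_n}=G_n|_{Y_n},$$
is well defined, and it is sc-smooth as a map into $H$.

We claim that $O\subset U$. Given $y\in O$, choose $n$ with $\chi_n=1$ near $y$. The continuous map $G_{n-1}$ fixes $y$, so it carries a neighborhood of $y$ in $C$ into $\{\chi_n=1\}$. Then $G_n$ carries this neighborhood into $O$. Hence $y\in Y_n$ and $\varrho(y)=y$.

Thus $\varrho:U\to U$ is an sc-smooth retraction onto $O$. On $\varrho^{-1}(W_i)$ we have $\iota^{-1}\circ\varrho=p_i\circ\varrho$, so $\iota^{-1}:O\to X$ is sc-smooth. Hence $\iota$ is an sc-diffeomorphism onto the local model $(O,C,H)$. The last two assertions of the theorem follow by starting from an atlas of the kind they describe. ∎

### 3.3 An Obstruction at the Corners

**Example 3.3.** Let $E$ be an infinite-dimensional sc-Hilbert space and let $S=\{s\in E:|s|_0=1\}$. Stereographic projections from two antipodal smooth points make $S$ an M-polyfold. Let $X$ be the quotient of $S\times[0,\infty)^2$ by the free involution
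$$(s,x_1,x_2)\mapsto(-s,x_2,x_1).$$
Then $X$ is connected and second countable, and its corners have order at most two. We show that it is not covered by one chart.

Suppose $X$ is sc-diffeomorphic to the image $O\subset[0,\infty)^k\oplus W$ of an sc-smooth retraction $\varrho$. Pull the first $k$ coordinates back to a map $t:S\times[0,\infty)^2\to\mathbb R^k$. The map
$$s\mapsto(\partial_{x_1}-\partial_{x_2})\,t(s,0,0)$$
is continuous and odd on the unit sphere of a $(k+1)$-dimensional subspace of $E_\infty$. By the Borsuk–Ulam theorem it vanishes at some $s_0$.

Let $y_0\in O$ correspond to $(s_0,0,0)$. Near $y_0$, the function $x_1\circ\varrho$ is defined on the quadrant. It is nonnegative and vanishes at $y_0$. Its derivative at $y_0$ therefore vanishes on $W$, and so is a linear combination of the first $k$ coordinates. Pulling back gives $dx_1=\sum_jc_j\,dt_j$ at $(s_0,0,0)$. Evaluation on $\partial_{x_1}-\partial_{x_2}$ yields $1=0$, a contradiction.

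## 4. Appendix

### 4.1 Families of Sc-Operators

The following criterion is a version, for maps linear in the infinite-dimensional variable, of the description of $\mathrm{sc}^k$-maps by higher differentials due to Frauenfelder and Weber [FW].

**Lemma 4.1.** *Let $B\subset\mathbb R^n$ be open and let $S(a):E\to F$, $a\in B$, be sc-operators between sc-Banach spaces. The map $(a,u)\mapsto S(a)u$ is $\mathrm{sc}^k$ if and only if $a\mapsto S(a)u\in F_m$ is $C^j$ for all integers $0\le j\le k$, $m\ge0$ and all $u\in E_{m+j}$.*

*In this case the operators $\partial^\alpha S(a):E_{m+|\alpha|}\to F_m$, $|\alpha|\le k$, are bounded uniformly on compact subsets of $B$.*

*Proof.* Necessity was recalled in Section 1.1. Assume the condition. The derivatives $\partial^\alpha S(a)$ are iterated pointwise limits of difference quotients, so they are bounded by the Banach–Steinhaus theorem. The same theorem gives the uniform bounds. For $k=0$, these bounds and the continuity in $a$ imply joint continuity on every level.

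We proceed by induction on $k\ge1$. For $u,h\in E_1$ and small $b\in\mathbb R^n$, the remainder
$$S(a+b)(u+h)-S(a)u-S(a)h-\sum_ib_i\,\partial_iS(a)u$$
equals $(S(a+b)-S(a))h+o(|b|)$ in $F_0$. The first term is $O(|b|\,|h|_1)$ by the bounds on $\partial_iS$. So the map is differentiable in the required sense, with tangent map
$$(a,u,b,h)\mapsto\Big(S(a)u,\ S(a)h+\sum_ib_i\,\partial_iS(a)u\Big).$$
The families $S:E^1\to F^1$, $S:E\to F$ and $\partial_iS:E^1\to F$ satisfy the condition with $k-1$ in place of $k$. By induction the tangent map is $\mathrm{sc}^{k-1}$. ∎

### 4.2 Derivatives of the Gluing Length and Angle

**Lemma 4.2.** *If $(G_k)$ holds, then for $m\ge0$, $1\le|\alpha|\le k$ and $a\in B\setminus\{0\}$,*
$$|\partial^\alpha R(a)|+|\partial^\alpha\vartheta(a)|\le Cw_{m,|\alpha|}.$$

*Proof.* Put $\tau=|a|$ and $j=|\alpha|$. By $(G_1)$, the function $\tau\mapsto w_{m,1}^{-1}$ has bounded derivative. It tends to $0$ as $\tau\to0$, so
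$$\tau^{-1}\le Cw_{m,1}. \tag{4.1}$$
By (2.1) it follows that $\tau^{-l}\le Cw_{m,l}$ for all $l$ and $m$.

The function $\partial^\alpha\vartheta$ is homogeneous of degree $-j$, which gives its estimate. The function $\partial^\alpha R$ is a sum over $1\le i\le j$ of $\varphi^{(i)}(\tau)$ times smooth functions homogeneous of degree $i-j$. Each term is bounded by $Cw_{m,i}w_{m+i,j-i}=Cw_{m,j}$. ∎

If $\varphi$ is admissible, we may apply (4.1) to the weights $\delta_m=2\varepsilon(m+1)$. This gives $\tau^{-1}\le C_\varepsilon e^{\varepsilon\varphi(\tau)}$ for every $\varepsilon>0$, which proves (1.1).

## References

[ACSP] P. Åhag, R. Czyż, H. Samuelsson Kalm, A. Persson, *On manifold-like polyfolds as differential geometrical objects with applications in complex geometry*, arXiv:2401.09875.

[C] R. Castellano, *Smoothness of Kuranishi atlases on Gromov–Witten moduli spaces*, arXiv:1511.04350.

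[DHR] S. Dantas, P. Hájek, T. Russo, *Smooth norms in dense subspaces of $\ell_p(\Gamma)$ and operator ranges*, arXiv:2205.11282.

[FH1] J. W. Fish, H. Hofer, *Polyfold and SFT Notes I: A primer on polyfolds and construction tools*, arXiv:1806.07025.

[FH2] J. W. Fish, H. Hofer, *Polyfold and SFT Notes II: Local-local M-polyfold constructions*, arXiv:1808.04939.

[FOOO] K. Fukaya, Y.-G. Oh, H. Ohta, K. Ono, *Exponential decay estimates and smoothness of the moduli space of pseudoholomorphic curves*, arXiv:1603.07026.

[FW] U. Frauenfelder, J. Weber, *The shift map on Floer trajectory spaces*, arXiv:1803.03826.

[H] H. Hofer, *Polyfolds and Fredholm theory*, arXiv:1412.4255.

[Ha] P. Hájek, *Smooth norms that depend locally on finitely many coordinates*, Proc. Amer. Math. Soc. 123 (1995).

[Han] O. Hanner, *Some theorems on absolute neighborhood retracts*, Ark. Mat. 1 (1951).

[HWZ1] H. Hofer, K. Wysocki, E. Zehnder, *Sc-smoothness, retractions and new models for smooth spaces*, Discrete Contin. Dyn. Syst. 28 (2010); arXiv:1002.3381. Numbering follows the arXiv version.

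[HWZ2] H. Hofer, K. Wysocki, E. Zehnder, *Applications of polyfold theory I: The polyfolds of Gromov–Witten theory*, arXiv:1107.2097.

[HWZ3] H. Hofer, K. Wysocki, E. Zehnder, *Polyfold and Fredholm Theory*, Springer, 2021.

[S] M. Swaminathan, *Rel-$C^\infty$ structures on Gromov–Witten moduli spaces*, arXiv:1910.12264.
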